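\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathfrak{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}

\begin{document}

\title[The differential system for elliptic multiple zeta values]
{A short proof of the differential system for elliptic multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Enriquez's differential system for the elliptic analogues of multiple zeta values. The system commutes with deleting the first or the last variable, and this reduces the proof to one integration by parts on a compact simplex. We also correct the normalisation in the equation for the path $[0,\tau]$.
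\end{abstract}

\maketitle

\section*{Introduction}

The elliptic analogues of multiple zeta values were introduced by Enriquez in \cite{En2}. They describe the coefficients of the elliptic associator $(A(\tau),B(\tau))$ of \cite{En1}, which is built from the universal KZB connection (\cite{CEE}, \cite{LR}). Their generating series $I_{x_1,\ldots,x_n}(\tau)$ and $J_{x_1,\ldots,x_n}(\tau)$ are regularised iterated integrals of the Kronecker function along $[0,1]$ and $[0,\tau]$. The main theorem of \cite{En2} (Th\'eor\`eme 3.10) computes their derivatives in $\tau$. It underlies their expression as iterated integrals of Eisenstein series (\cite{BMS}).

If divergences are ignored, the theorem is an integration by parts. This computation is carried out for convergent twisted integrals in \cite{BMRS}, Appendix E, and is sketched in \cite{Ze}, \S5.3.1. Both texts refer elsewhere for the regularisation. The two complete proofs that we know of are in \cite{En2}. The first goes through Proposition 3.1 of that paper, which integrates by parts inside the regularised integrand; this takes several pages of shuffle algebra and a check of integrability at each step. The second (\cite{En2}, \S4) starts from the equation for $(A(\tau),B(\tau))$, which rests on the flatness of the KZB connection, and translates it through a functional realisation of a Lie algebra of derivations.

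The proof given here needs neither construction. Let $L$ and $R$ be the operators that delete the first and the last of the variables $x_1,\ldots,x_n$. Regularising amounts to applying an exponential of $L-R$ to the integrals over $[\eps,1-\eps]$ and letting $\eps$ tend to $0$. The differential system commutes with $L$ and with $R$, simply because $p_1+(p_2-p_1)=p_2$. It is therefore enough to integrate by parts on $[\eps,1-\eps]$, where nothing diverges.

Section 1 proves the identities for the Kronecker function that we need, in a form that covers both paths, so that no modular transformation is used. Section 2 recalls the definition of $I$ and $J$ and rewrites it in terms of $L$ and $R$. Section 3 proves the differential system (Theorem \ref{thm}). The equation printed for $J$ in \cite{En2} does not match the normalisation of $J$ chosen there: a term is missing (Remark \ref{rem}). We prove the corrected equation for that normalisation, and the printed equation for the normalisation to which it belongs.

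We end with the sources of the ingredients. The identities of Lemma \ref{lem:kron} are known. The first is the mixed heat equation (see \cite{CEE}). The second is Lemme 3.8 of \cite{En2}, and we reprove it by the same method. The integration by parts is that of \cite{En2,BMRS,Ze}. The passage to the limit is modelled on \cite{En1}, \S5.4, where the KZB holonomy is conjugated by a power of its residue $t$; see \cite{C+}, Appendix F.2, for a flatness argument in the twisted case. Lemma \ref{lem:comm} is the elementary counterpart of the fact that the derivations of \cite{En1} annihilate $t$, and a similar telescoping occurs at the end of the proof of Proposition 3.1 of \cite{En2}. Our contribution is to isolate this commutation and to use it before integrating by parts, which makes the remaining algebra unnecessary.

\section{Preliminaries: the Kronecker function}

This section contains all the elliptic function theory used in the proof.

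\subsection{Two identities}

Let $\HH$ be the upper half-plane. For $\tau\in\HH$, put $\Lambda_\tau:=\ZZ+\tau\ZZ$, $q:=e^{2\pi\ii\tau}$ and
$$
\theta(z):=\frac{\sin\pi z}{\pi}\prod_{m>0}\frac{(1-q^me^{2\pi\ii z})(1-q^me^{-2\pi\ii z})}{(1-q^m)^2}.
$$
We usually omit $\tau$ from the notation. The function $\theta$ is odd, its zeros are simple and form $\Lambda_\tau$, and
$$
\theta'(0)=1,\qquad\theta(z+1)=-\theta(z),\qquad\theta(z+\tau)=-e^{-\pi\ii\tau-2\pi\ii z}\theta(z).
$$
Differentiating the logarithm of the product twice gives
$$
\tilde\wp(x):=-(\theta'/\theta)'(x)=\sum_{m\in\ZZ}\Big(\sum_{k\in\ZZ}\frac1{(x+k+m\tau)^2}\Big)=\wp(x)+G_2(\tau),
$$
where $\wp$ is the Weierstrass function and $G_2$ the Eisenstein series of weight $2$. The Kronecker function
$\sigma_x(z):=\theta(z+x)/(\theta(z)\theta(x))$ thus satisfies
\begin{equation}\label{eq:sigma}
\sigma_x(z+1)=\sigma_x(z),\quad \sigma_x(z+\tau)=e^{-2\pi\ii x}\sigma_x(z),\quad
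\sigma_x(z)=\frac1z+\frac{\theta'}{\theta}(x)+O(z).
\end{equation}

\begin{lemma}\label{lem:kron}
One has
$$
2\pi\ii\,\partial_\tau\sigma_x=\partial_z\partial_x\sigma_x,\qquad
(\partial_x-\partial_y)(\sigma_x\sigma_y)=(\wp(y)-\wp(x))\,\sigma_{x+y}.
$$
\end{lemma}

\begin{proof}
We may assume that $x,y,x+y\notin\Lambda_\tau$. Let $V_x$ be the space of holomorphic functions $f$ on $\CC-\Lambda_\tau$ with at most a simple pole at $0$, such that $f(z+1)=f(z)$ and $f(z+\tau)=e^{-2\pi\ii x}f(z)$. For $f\in V_x$, the elliptic function $f/\sigma_x$ has at most one simple pole modulo $\Lambda_\tau$, so it is constant. Hence $f=\mathrm{res}_0(f)\,\sigma_x$.

Differentiating (\ref{eq:sigma}), we get
\begin{align*}
(\partial_\tau\sigma_x)(z+\tau)&=e^{-2\pi\ii x}(\partial_\tau\sigma_x-\partial_z\sigma_x)(z),\\
(\partial_z\partial_x\sigma_x)(z+\tau)&=e^{-2\pi\ii x}(\partial_z\partial_x\sigma_x-2\pi\ii\,\partial_z\sigma_x)(z).
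\end{align*}
Since $\partial_\tau$ and $\partial_x$ annihilate the polar part $1/z$, the function $2\pi\ii\,\partial_\tau\sigma_x-\partial_z\partial_x\sigma_x$ lies in $V_x$ and has residue $0$.

The operator $\partial_x-\partial_y$ annihilates both the multiplier $e^{-2\pi\ii(x+y)}$ and the leading term $1/z^2$ of $\sigma_x\sigma_y$. So $(\partial_x-\partial_y)(\sigma_x\sigma_y)$ lies in $V_{x+y}$, and by (\ref{eq:sigma}) its residue is $\wp(y)-\wp(x)$.
\end{proof}

\subsection{Restriction to a path}\label{sec:path}

Fix coprime integers $c,d$ and put $\gamma:=c\tau+d$. The two cases considered in \cite{En2} are $\gamma=1$ and $\gamma=\tau$. We parametrise the segment $[0,\gamma]$ by $z=\gamma s$ and set
$$
\phi_x(s):=\gamma\, e^{2\pi\ii cxs}\sigma_x(\gamma s),\qquad
g_x:=\frac1\gamma\,\partial_x\phi_x,\qquad
p(x):=\tilde\wp(x)-\frac{2\pi\ii c}{\gamma}.
$$
By (\ref{eq:sigma}), $\phi_x$ has period $1$ and
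\begin{equation}\label{eq:phi}
\phi_x(s)=\frac1s+\gamma\,\frac{\theta'}{\theta}(x)+2\pi\ii cx+O(s).
\end{equation}
The open segment $]0,\gamma[$ avoids $\Lambda_\tau$, so $\theta(x)\big(\phi_x(s)-\frac1s-\frac1{s-1}\big)$ is holomorphic in $(s,\tau,x)$ near $[0,1]\times\HH\times\CC$. In particular, for $x\notin\Lambda_\tau$ the function $g_x$ is holomorphic near $[0,1]$.

\begin{lemma}\label{lem:path}
With $\partial_\tau$ taken at fixed $s$ and $x$, one has
\begin{itemize}
\item[(a)] $2\pi\ii\,(\partial_\tau+\frac c\gamma\,x\partial_x)\phi_x=\partial_sg_x$;
\item[(b)] $g_x\phi_y-\phi_xg_y=(p(y)-p(x))\,\phi_{x+y}$;
\item[(c)] $g_x(0)=g_x(1)=-p(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
By the chain rule, with $\sigma_x$ and its derivatives evaluated at $z=\gamma s$,
\begin{align*}
\partial_\tau\phi_x&=e^{2\pi\ii cxs}\big(c\,\sigma_x+cz\,\partial_z\sigma_x+\gamma\,\partial_\tau\sigma_x\big),\\
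\partial_sg_x-2\pi\ii cx\,g_x&=e^{2\pi\ii cxs}\big(2\pi\ii\,(c\,\sigma_x+cz\,\partial_z\sigma_x)+\gamma\,\partial_z\partial_x\sigma_x\big).
\end{align*}
So (a) follows from the first identity of Lemma \ref{lem:kron}. The second identity, multiplied by $\gamma e^{2\pi\ii c(x+y)s}$, is (b). Finally, (c) follows from (\ref{eq:phi}) and periodicity.
\end{proof}

\section{Elliptic multiple zeta values}

We first recall Enriquez's definition (\S\ref{sec:def}), and then compute the effect of truncating the domain of integration (\S\ref{sec:trunc}).

\subsection{Definition of $I$ and $J$}\label{sec:def}

For $0\leq\eps<1/2$, let $\Delta_n^\eps:=\{\eps\leq s_1\leq\cdots\leq s_n\leq1-\eps\}$. A word of $n$ one-forms on $]0,1[$ is integrated over $\Delta_n^\eps$ by taking its $i$-th letter in the variable $s_i$, and the empty word has integral $1$. We write $\sh$ for the shuffle product of words. Put
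$$
\alpha:=-d\log s,\qquad\beta:=-d\log(1-s),\qquad\omega_i:=\phi_{x_i}(s)\,ds,
$$
\begin{equation}\label{eq:W}
W_n:=\sum_{a,b\geq0,\ a+b\leq n}\alpha^a\sh\beta^b\sh(\omega_{a+1}\cdots\omega_{n-b}),
\end{equation}
where powers are taken for concatenation.

\begin{definition}[\cite{En2}, \S\S2.2 and 2.3]\label{def}
Set $K_{x_1,\ldots,x_n}(\tau):=\int_{\Delta_n^0}W_n$. We write $I$ for $K$ when $\gamma=1$, and $J$ for $K$ when $\gamma=\tau$.
\end{definition}

Let us check that this is the integral of \cite{En2} and that it converges. We have $W_1=\omega_1+\alpha+\beta$. For $n\geq2$, a word in (\ref{eq:W}) begins with $\alpha$, $\beta$ or $\omega_{a+1}$ and ends with $\alpha$, $\beta$ or $\omega_{n-b}$. If $k$ and $l$ count the letters $\alpha$ and $\beta$ in between, the nine cases add up to
\begin{align*}
W_n=\sum_{k+l\leq n-2}\Big(&(\omega_{k+1}+\alpha)\,M_2\,(\omega_{n-l}+\beta)+\beta\,M_1\,(\omega_{n-l-1}+\beta)\\
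&+(\omega_{k+2}+\alpha)\,M_3\,\alpha+\beta\,M_2\,\alpha\Big),
\end{align*}
where $M_j:=\alpha^k\sh\beta^l\sh(\omega_{k+j}\cdots\omega_{n-l-3+j})$. This is the integrand of \cite{En2}, \S2.2.

In this expression every first letter is regular at $0$ and every last letter is regular at $1$. By \S\ref{sec:path}, the density of $\theta(x_1)\cdots\theta(x_n)W_n$ on $\Delta_n^0$ is therefore bounded, locally uniformly in $(\tau,x_1,\ldots,x_n)\in\HH\times\CC^n$, by a constant times
\begin{equation}\label{eq:dom}
\frac{s_1(1-s_n)}{\prod_i s_i(1-s_i)}\leq\prod_{i=1}^n\big(s_i(1-s_i)\big)^{\frac1n-1},
\end{equation}
which is integrable. Hence $\theta(x_1)\cdots\theta(x_n)K_{x_1,\ldots,x_n}$ is holomorphic on $\HH\times\CC^n$ and may be expanded at $x_1=\cdots=x_n=0$ under the integral sign. The resulting expansions of $I$ and $J$ in $(x_1\cdots x_n)^{-1}\CC[[x_1,\ldots,x_n]]$ are the generating series of the elliptic multiple zeta values.

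\subsection{Truncated integrals}\label{sec:trunc}

A \emph{family} $f$ consists of a meromorphic function $f_{x_1,\ldots,x_n}(\tau)$ on $\HH\times\CC^n$ for each length $n\geq0$. Define two commuting operators on families by
$$
(Lf)_{x_1,\ldots,x_n}:=f_{x_2,\ldots,x_n},\qquad(Rf)_{x_1,\ldots,x_n}:=f_{x_1,\ldots,x_{n-1}},
$$
with $Lf=Rf=0$ in length $0$. A power series in $L$ and $R$ acts by a finite sum in each length. For $0<\eps<1/2$, define families $K^\eps$ and $T^\eps$ by
$$
K^\eps_{x_1,\ldots,x_n}:=\int_{\Delta_n^\eps}W_n,\qquad
T^\eps_{x_1,\ldots,x_n}:=\int_{\Delta_n^\eps}\omega_1\cdots\omega_n.
$$

\begin{lemma}\label{lem:trunc}
One has $K^\eps=e^{\lambda(L-R)}T^\eps$, where $\lambda:=\log\frac{\eps}{1-\eps}$.
\end{lemma}

\begin{proof}
On $[\eps,1-\eps]$ all the forms are smooth, so the iterated integral of a shuffle product is the product of the iterated integrals (\cite{Ch}). The integrals of $\alpha$ and $\beta$ are $\lambda$ and $-\lambda$. Thus (\ref{eq:W}) gives
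\[
K^\eps_{x_1,\ldots,x_n}=\sum_{a+b\leq n}\frac{\lambda^a}{a!}\,\frac{(-\lambda)^b}{b!}\,T^\eps_{x_{a+1},\ldots,x_{n-b}}.\qedhere
\]
\end{proof}

\section{The differential system}

We prove one equation for $K$ (\S\ref{sec:K}) and read off from it the equations for $I$ and $J$ (\S\ref{sec:IJ}).

\subsection{The system along an arbitrary path $[0,\gamma]$}\label{sec:K}

Write $p_i:=p(x_i)$. Define operators $\nabla$ and $D$ on families by
$\nabla:=2\pi\ii\,(\partial_\tau+\frac c\gamma\sum_ix_i\partial_{x_i})$ and
$$
(Df)_{x_1,\ldots,x_n}:=p_1f_{x_2,\ldots,x_n}-p_nf_{x_1,\ldots,x_{n-1}}
+\sum_{i=1}^{n-1}(p_{i+1}-p_i)f_{x_1,\ldots,x_i+x_{i+1},\ldots,x_n},
$$
with $Df=0$ in length $0$.

\begin{lemma}\label{lem:comm}
The operators $\nabla$ and $D$ commute with $L$ and $R$.
\end{lemma}

\begin{proof}
This is clear for $\nabla$. The families $DLf$, $LDf$, $DRf$ and $RDf$ vanish in lengths $0$ and $1$. For $n\geq2$,
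\begin{align*}
(DLf)_{x_1,\ldots,x_n}={}&\big(p_1+(p_2-p_1)\big)f_{x_3,\ldots,x_n}-p_nf_{x_2,\ldots,x_{n-1}}\\
&+\sum_{i=2}^{n-1}(p_{i+1}-p_i)f_{x_2,\ldots,x_i+x_{i+1},\ldots,x_n},
\end{align*}
which is $(Df)_{x_2,\ldots,x_n}$. In the same way, $DR=RD$ follows from $-p_n+(p_n-p_{n-1})=-p_{n-1}$.
\end{proof}

\begin{proposition}\label{prop}
One has $\nabla K=DK$.
\end{proposition}

\begin{proof}
Both sides vanish in length $0$, as does $(\nabla-D)T^\eps$. Let $n\geq1$. By meromorphy, we may work at a point where no sum of consecutive variables $x_i+\cdots+x_j$, $i\leq j$, lies in $\Lambda_\tau$. The integrand of $T^\eps$ is smooth on the compact set $\Delta_n^\eps$, so Lemma \ref{lem:path}(a) gives
$$
\nabla T^\eps_{x_1,\ldots,x_n}=\sum_{i=1}^n\int_{\Delta_n^\eps}\omega_1\cdots\omega_{i-1}\,(dg_{x_i})\,\omega_{i+1}\cdots\omega_n.
$$
In the $i$-th term, integration in $s_i$ yields $g_{x_i}(s_{i+1})-g_{x_i}(s_{i-1})$, where $s_0:=\eps$ and $s_{n+1}:=1-\eps$. For $1\leq i<n$, the two contributions of the face $s_i=s_{i+1}$ combine into the single letter $(g_{x_i}\phi_{x_{i+1}}-\phi_{x_i}g_{x_{i+1}})\,ds$. By Lemma \ref{lem:path}(b),
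\begin{align*}
\nabla T^\eps_{x_1,\ldots,x_n}={}&-g_{x_1}(\eps)\,T^\eps_{x_2,\ldots,x_n}+g_{x_n}(1-\eps)\,T^\eps_{x_1,\ldots,x_{n-1}}\\
&+\sum_{i=1}^{n-1}(p_{i+1}-p_i)\,T^\eps_{x_1,\ldots,x_i+x_{i+1},\ldots,x_n}.
\end{align*}
By Lemma \ref{lem:path}(c), $g_{x_1}(\eps)=-p_1+O(\eps)$ and $g_{x_n}(1-\eps)=-p_n+O(\eps)$. Since $\int_\eps^{1-\eps}|\phi_x|\,ds=O(|\log\eps|)$, the two integrals that they multiply are $O(|\log\eps|^{n-1})$. So $(\nabla-D)T^\eps=O(\eps|\log\eps|^{n-1})$ in each length $n\geq1$.

The number $\lambda$ depends only on $\eps$ and is $O(|\log\eps|)$. Lemmas \ref{lem:trunc} and \ref{lem:comm} therefore give, in length $n$,
$$
(\nabla-D)K^\eps=e^{\lambda(L-R)}(\nabla-D)T^\eps=O(\eps|\log\eps|^{n-1}).
$$
Let $\eps\to0$. By the bound (\ref{eq:dom}), the holomorphic functions $K^\eps$ converge to $K$ locally uniformly, and so their derivatives converge too. Hence $(\nabla-D)K=0$.
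\end{proof}

\subsection{The systems for $I$ and $J$}\label{sec:IJ}

By Lemma \ref{lem:trunc}, $J$ is the limit of $e^{\log(\eps)(L-R)}T^\eps$ for $\gamma=\tau$, so its cut-off is measured in the coordinate $s=z/\tau$. Measuring it in the coordinate $z$ replaces $\log\eps$ by $\log(\tau\eps)$, and replaces $J$ by $\hat J:=e^{\log(\tau)(L-R)}J$. Explicitly, for any fixed branch of $\log\tau$ on $\HH$,
$$
\hat J_{x_1,\ldots,x_n}=\sum_{a+b\leq n}\frac{(-1)^b(\log\tau)^{a+b}}{a!\,b!}\,J_{x_{a+1},\ldots,x_{n-b}}.
$$

\begin{theorem}\label{thm}
For every $n\geq1$, the following identities hold, both between meromorphic functions on $\HH\times\CC^n$ and between formal series in $x_1,\ldots,x_n$:
\begin{align}
2\pi\ii\,\partial_\tau I_{x_1,\ldots,x_n}={}&\tilde\wp(x_1)I_{x_2,\ldots,x_n}-\tilde\wp(x_n)I_{x_1,\ldots,x_{n-1}}\label{eq:I}\\
&+\sum_{i=1}^{n-1}(\wp(x_{i+1})-\wp(x_i))I_{x_1,\ldots,x_i+x_{i+1},\ldots,x_n},\notag\\
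2\pi\ii\,\partial_\tau\hat J_{x_1,\ldots,x_n}={}&\tilde\wp(x_1)\hat J_{x_2,\ldots,x_n}-\tilde\wp(x_n)\hat J_{x_1,\ldots,x_{n-1}}\label{eq:J}\\
&+\sum_{i=1}^{n-1}(\wp(x_{i+1})-\wp(x_i))\hat J_{x_1,\ldots,x_i+x_{i+1},\ldots,x_n}\notag\\
&-\frac{2\pi\ii}{\tau}\sum_{i=1}^nx_i\partial_{x_i}\hat J_{x_1,\ldots,x_n}.\notag
\end{align}
The family $J$ satisfies (\ref{eq:J}) with the following term added to the right-hand side:
\begin{equation}\label{eq:extra}
-\frac{2\pi\ii}{\tau}\big(J_{x_2,\ldots,x_n}-J_{x_1,\ldots,x_{n-1}}\big).
\end{equation}
\end{theorem}

\begin{proof}
For $\gamma=1$ we have $p=\tilde\wp$, and Proposition \ref{prop} is (\ref{eq:I}). For $\gamma=\tau$ we have $p=\tilde\wp-2\pi\ii/\tau$, and Proposition \ref{prop} is the statement about $J$. Lemma \ref{lem:comm} then gives
$$
\nabla\hat J=D\hat J+\frac{2\pi\ii}{\tau}(L-R)\hat J,
$$
which is (\ref{eq:J}). The formal identities follow by clearing denominators and expanding at $x_1=\cdots=x_n=0$, as in \S\ref{sec:def}.
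\end{proof}

\begin{remark}\label{rem}
Equations (\ref{eq:I}) and (\ref{eq:J}) are the two equations of \cite{En2}, Th\'eor\`eme 3.10, where the second is stated for $J$. With Definition \ref{def}, however, the term (\ref{eq:extra}) cannot be dropped. Indeed $J_x=\tau/x+O(1)$ is not constant in $x$, so this term is nonzero already for $n=2$. The route taken in \cite{En2} leads to the same term. There the equation for $J$ is deduced from (\ref{eq:I}) by means of
$$
J_{x_1,\ldots,x_n}(\tau)=I_{x_1/\tau,\ldots,x_n/\tau}(-1/\tau),\qquad
\tau^{-2}\tilde\wp_{-1/\tau}(x/\tau)=\tilde\wp_\tau(x)-\frac{2\pi\ii}{\tau},
$$
and the constant $-2\pi\ii/\tau$ cancels in the sum over $i$ but not in the first two terms.
\end{remark}

\def\refname{Bibliography}
\end{document}
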